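\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ot}{\otimes}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}

\begin{document}

\title[Quasi-invariant weights on quantum groupoids]
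{Quasi-invariant weights on $C^*$-algebraic quantum groupoids:
Existence of the Haar weights and the antipode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahng and Van Daele constructed the regular representations and the antipode
of a locally compact quantum groupoid of separable type from a left and a right
invariant weight. We show that invariance is not needed. It is enough that the
two weights be invariant up to an arbitrary multiplicative constant, in the
completely positive order. From such weights we construct exactly invariant Haar
weights, and the antipode with its polar decomposition. This is a quantum
analogue, for bounded Radon--Nikodym derivatives, of Mackey's theorem on
quasi-invariant measures. It applies in particular to locally compact quantum groups.
\end{abstract}
\maketitle

{\sc Introduction.}

A {\em locally compact quantum groupoid of separable type\/}, in the sense of
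Kahng and Van Daele \cite{KVD1}, \cite{KVD2}, consists of a $C^*$-algebra $A$, a
comultiplication $\Delta$, a canonical idempotent $E$, a base algebra $B$ with a
weight $\nu$, and left and right invariant weights $\varphi$ and $\psi$. The main
result of \cite{KVD2} is that these data determine multiplicative partial
isometries $V$ and $W$ and an antipode $S=R\circ\tau_{-i/2}$. The existence of
exactly invariant weights is an axiom there. It is also an axiom for locally
compact quantum groups \cite{KV}, \cite{KVvN}, \cite{MNW}, \cite{VD} and for
measured quantum groupoids \cite{Les}, \cite{En}, and invariant integrals are the
starting point of the later construction \cite{Ka}.

Classically, less is required. Mackey \cite{Ma}, building on Weil, showed that a
standard Borel group with a quasi-invariant measure has a Haar measure, and Hahn
\cite{Hahn} proved a version for groupoids. We obtain a quantum result of this
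kind. For $E=1\ot1$ its hypothesis says that, for some $\lambda\ge1$,
$$
\lambda^{-1}\varphi(\,\cdot\,)1\le(\id\ot\varphi)\Delta\le\lambda\,\varphi(\,\cdot\,)1,
\qquad
\lambda^{-1}\psi(\,\cdot\,)1\le(\psi\ot\id)\Delta\le\lambda\,\psi(\,\cdot\,)1
$$
in the completely positive order. The conclusion (Theorem~\ref{main}) is that Haar
weights exist, so that the whole theory of \cite{KVD2} holds. The case treated in
\cite{KVD2} is $\lambda=1$. We do not assume that $\lambda$ is close to $1$, and
we assume no amenability and no antipode. We know of no earlier published result
of this kind, even for quantum groups.

For $\lambda>1$, the formula that should define $W$ gives an operator $U$ that is
not a partial isometry. The commutation relation from which \cite{KVD2} obtains
the scaling group is then lost. We replace it by two operator-valued weights, one
for each side, and prove that they commute. This yields the scaling group, and a
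cocycle $D_t$ measuring the failure of $\varphi$ to be invariant. We then show
that $D_t$ is a coboundary.

Several ingredients are adapted from earlier work. The range argument in
Section~\ref{sec2} comes from \cite{KV}, \cite{KVD2}, and the involution in
\S\ref{sub3.1} from \cite{VD}, \cite{KVD2}. For actions of a {\em given\/} locally
compact quantum group, our partial isometries and cocycle correspond to the
unitary implementation of Vaes \cite{Va} and the Radon--Nikodym derivative of
Yamanouchi \cite{Ya}; see also \cite{BV} and the recent paper \cite{Kr}. Those
works use the Haar weights, which we have to construct.

The lower bounds in the hypothesis cannot be omitted. On the other hand, we do not
reach the full analogue of Mackey's theorem, in which the Radon--Nikodym
derivatives may be unbounded. See the last Remark of the paper.

Section~\ref{sec1} contains the definitions, the main theorem, and the modular
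theory that we use. In Section~\ref{sec2} we show that $U$ and its right analogue
$V$ are invertible between the appropriate subspaces. The operator-valued weights
are constructed in Section~\ref{sec3}, and the scaling group and the cocycle in
Section~\ref{sec4}. In Section~\ref{sec5} we obtain the Haar weights and identify
the antipode.

\section{Quasi-invariant weights and the main theorem}\label{sec1}

\subsection{The base algebra}\label{sub1.1}

Throughout, $(A,\Delta,E,B,\nu)$ satisfies those conditions of
\cite[Definition~1.2]{KVD2} that do not mention $\varphi$ or $\psi$. KMS weights
are faithful, as in that paper. We use the following properties
(\cite{KVD1}, \cite[Section~1]{KVD2}).
\begin{itemize}
\item $\Delta:A\to M(A\ot A)$ is a coassociative ${}^*$-homomorphism, with
$\Delta(A)(1\ot A)$ and $\Delta(A)(A\ot1)$ contained in $A\ot A$. It is {\em full\/}:
the left slices and the right slices of $\Delta(A)$ each span a dense subspace of
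$A$. It extends to $M(A)$, and $\Delta(1)=E$.
\item $B$ and $C$ are commuting non-degenerate $C^*$-subalgebras of $M(A)$, and
$R:B\to C$ is a ${}^*$-anti-isomorphism. The weights $\nu$ and $\mu=\nu\circ R^{-1}$
are KMS.
\item $E\in M(B\ot C)$, $(\nu\ot\id)(E)=1=(\id\ot\mu)(E)$, and
$E(b\ot1)=E(1\ot R\sigma^\nu_{i/2}(b))$ for analytic $b\in B$.
\item $\Delta b=E(1\ot b)$ for $b\in B$, and $\Delta c=E(c\ot1)$ for $c\in C$. Also
$E_2:=(\Delta\ot\id)(E)=E_{12}E_{23}=E_{23}E_{12}$.
\end{itemize}

It is convenient to write $E$ in coordinates. The algebraic version of the next
lemma is in \cite{VDsep}, and $B$ is shown to be postliminal in \cite{KVDsep}.

\begin{lem}\label{base}
There are a set $\Gamma$ with an equivalence relation $\sim$, numbers $r_m>0$ with
sum $1$ on each class, and matrix units $(b_{mn})_{m\sim n}$ spanning a dense
subspace of $B$, such that, with $c_{mn}=R(b_{nm})$,
\begin{gather*}
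E=\sum_{m\sim n}(r_mr_n)^{1/2}\,b_{mn}\ot c_{mn},\\
\sigma^\nu_t(b_{mn})=(r_n/r_m)^{it}b_{mn},\qquad
\sigma^\mu_t(c_{mn})=(r_n/r_m)^{it}c_{mn}.
\end{gather*}
\end{lem}

\begin{proof}
Let $P=\pi_\nu(B)''$. The map
$\Lambda_\nu(b)\mapsto(\Lambda_\nu\ot\Lambda_\mu)(E(b\ot1))$ is an isometry. It
intertwines $a'\in P'$ with $a'\ot1$, and $a\in B$ with $1\ot J_\mu R(a)^*J_\mu$.
Hence $a\ot a'\mapsto aa'$ is normal on $P\ot P'$. This forces the center of $P$
to be atomic and its factor summands to be of type~I. So $P=\prod_i\cB(H_i)$ and
$\nu=\Tr(\rho^{-1}\,\cdot\,)$, with $\rho=(\rho_i)$ positive and non-singular.

Let $b\ot R(b')$ act on the Hilbert--Schmidt operators on $\bigoplus H_i$ by
$\xi\mapsto b\xi b'$. If $E\xi=\xi$, then $a\xi=\xi\rho^{-1/2}a\rho^{1/2}$ for all
analytic $a\in P$. Taking $a$ central, and then of rank one, we see that $\xi$ is
block diagonal with $\xi_i\in\mathbb C\rho_i^{1/2}$. Since $(\nu\ot\id)(E)=1$, we
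get $\Tr\rho_i=1$, and $E$ is the projection onto the closed span of the
$\rho_i^{1/2}$. Diagonalizing $\rho$ gives the formulas. Finally, $\fN_\nu$
consists of Hilbert--Schmidt operators, since $\rho\le1$. As $B$ is weakly dense
in $P$, it is the $c_0$-sum of the algebras of compact operators on the $H_i$.
\end{proof}

In particular,
\begin{equation}\label{Emove}
E(b_{mn}\ot1)=(r_m/r_n)^{1/2}E(1\ot c_{nm}).
\end{equation}
If $\Gamma_0$ is a set of representatives for $\sim$, then
\begin{equation}\label{Omega}
\Omega=\sum_{m\in\Gamma_0}r_m^{-1/2}E(b_{mm}\ot c_{mm})
\end{equation}
satisfies $\Omega\Omega^*=E$ and $\Omega^*\Omega=\sum_{m\in\Gamma_0}b_{mm}\ot c_{mm}$.

All our hypotheses are preserved if we flip the legs of $\Delta$ and exchange
$b_{mn}$ with $c_{mn}$ and $\varphi$ with $\psi$. So each statement has a
{\em mirror\/} version. Mirror objects carry a superscript $r$.

\subsection{The main theorem}

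Let $\varphi$ be a KMS weight on $A$, with GNS map $\Lambda$, modular group
$\sigma$, and Tomita operator $T=J\nabla^{1/2}$ on $H_\varphi$. Suppose that
$\sigma_t|_C=\sigma^\mu_t$. Then
\begin{equation}\label{rightmult}
Jc_{mn}J\Lambda(y)=(r_m/r_n)^{1/2}\Lambda(yc_{nm}),\qquad y\in\fN_\varphi .
\end{equation}
Define a projection $G$, and a map $\varphi_C:\fM_\varphi\to C$, by
$$
G=\sum_{m\sim n}(r_mr_n)^{1/2}c_{mn}\ot Jc_{mn}J,\qquad
\varphi_C(y^*y')=(\id\ot\omega_{\Lambda(y'),\Lambda(y)})(G).
$$
Thus $\varphi_C$ is the expectation of $\varphi$ onto $C$. It is characterized by
$\mu(\varphi_C(x)c_{mn})=\varphi(xc_{mn})$.

\begin{defn}\label{QI}
A KMS weight $\varphi$ on $A$ is {\em boundedly left quasi-invariant\/} if
$\sigma_t|_C=\sigma^\mu_t$, if
$\Delta(\fM_\varphi)\subseteq\overline{\fM}_{\id\ot\varphi}$, and if there is
$\lambda\ge1$ such that
\begin{equation}\label{hyp}
\lambda^{-1}\bigl[\varphi_C(y_i^*y_j)\bigr]_{i,j}\le
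\bigl[(\id\ot\varphi)(\Delta(y_i^*y_j))\bigr]_{i,j}\le
\lambda\bigl[\varphi_C(y_i^*y_j)\bigr]_{i,j}
\end{equation}
for every finite family $(y_i)$ in $\fN_\varphi$. {\em Bounded right
quasi-invariance\/} is the mirror condition.
\end{defn}

\begin{rem}
The Haar weights of \cite{KVD2} satisfy this with $\lambda=1$. Indeed,
$\sigma_t|_C=\sigma^\mu_t$ by \cite[Proposition~5.25]{KVD2}, and
$(\id\ot\varphi)\Delta=\varphi_C$ by \cite[Proposition~1.3]{KVD2}. (We use the
numbering of the arXiv version.) For a group, \eqref{hyp} says that the
Radon--Nikodym derivatives of the left translates of $\varphi$ lie in
$[\lambda^{-1},\lambda]$.
\end{rem}

\begin{theorem}\label{main}
Let $(A,\Delta,E,B,\nu)$ be as in \S\ref{sub1.1}. Suppose that $A$ has a boundedly
left quasi-invariant weight $\varphi$ and a boundedly right quasi-invariant weight
$\psi$. Then:
\begin{enumerate}
\item There are KMS weights $\varphi_0$ and $\psi_0$ such that
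$(A,\Delta,E,B,\nu,\varphi_0,\psi_0)$ is a locally compact quantum groupoid of
separable type.
\item The GNS representations of $\varphi,\psi,\varphi_0,\psi_0$ are
quasi-equivalent. Let $M$ be the von Neumann algebra they generate.
\item The formula $U^*(k\ot\Lambda(y))=(\id\ot\Lambda)(\Delta y)k$ defines
$U\in M\ot\cB(H_\varphi)$, which maps $\Ran E$ bijectively onto $\Ran G$. Extend
its inverse $U^{-1}$ by zero on $(\Ran G)^\perp$. The antipode
$S=R\circ\tau_{-i/2}$ of the quantum groupoid, extended to $M$, satisfies
$$
S\bigl((\id\ot\omega_{\eta,\zeta})(U)\bigr)=(\id\ot\omega_{\eta,\zeta})(U^{-1}),
\qquad\eta,\zeta\in H_\varphi .
$$
\end{enumerate}
\end{theorem}

\begin{cor}
If $E=1\ot1$, the hypotheses of Theorem~\ref{main} imply that $(A,\Delta)$ is a
locally compact quantum group in the sense of \cite{KV}.
\end{cor}

\subsection{Some modular theory}\label{sub1.3}

Let $M$ be a von Neumann algebra in standard form on $H$. Weights and
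operator-valued weights on von Neumann algebras will be normal, semi-finite and
faithful. For a weight $\chi$ on $M$, put $\chi'=\chi(J\,\cdot\,J)$. A
{\em column\/} is an $M'$-linear bounded operator $c:H\to K\ot H$, with $K$ a
Hilbert space. Let $N=p(\cB(K)\ot M)p$ be a corner of full central support. We use
the following facts from \cite{Co}, \cite{Haa}, \cite[Chapters~VIII, IX]{Tk}.

(F1) For a weight $\Theta$ on $N$, the spatial derivative $d=d\Theta/d\chi'$ on
$\Ran p$ satisfies $\|d^{1/2}\Lambda_\chi(c)\|^2=\Theta(cc^*)$ for columns $c=pc$
with $\chi(c^*c)<\infty$. The group $d^{it}$ implements $\sigma^\Theta_t$ on $N$ and
$\Ad\nabla_\chi^{it}$ on $M'$. Every non-singular positive self-adjoint operator
with the last property is a spatial derivative. The map $\Theta\mapsto d$ is an
order isomorphism for the order of forms, and
$d_1^{it}=(D\Theta_1:D\Theta_2)_t\,d_2^{it}$. Whether $\Theta_2\le\Theta_1$ holds
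depends only on this cocycle.

Consequently, {\em if $\Theta_1(cc^*)=\Theta_2(cc^*)$ on a linear space of columns
whose vectors $\Lambda_\chi(c)$ form a core for $d_1^{1/2}$, then
$\Theta_2\le\Theta_1$.}

(F2) Let $M\subseteq N$. If $\sigma^\Theta$ restricts to $\sigma^\chi$ on $M$, then
$\Theta=\chi\cT$ for a unique operator-valued weight $\cT:N\to M$. For any weights
$\theta,\chi$ on $M$ we have $\sigma^{\theta\cT}|_M=\sigma^\theta$ and
$(D\theta\cT:D\chi\cT)_t=(D\theta:D\chi)_t$. The restriction of
$\sigma^{\theta\cT}$ to $M'\cap N$ does not depend on $\theta$. Neither does
$(D\theta\cT_1:D\theta\cT_2)_t$. Hence neither does the relation
$\theta\cT_2\le\theta\cT_1$, which we write as $\cT_2\le\cT_1$.

(F3) If $c=pc$ and $\Theta(cc^*)<\infty$, let $\Theta^{1/2}c\in\Ran p$ be the vector
$J\Lambda(c^*)$, computed for $\Theta\oplus\chi$ in the standard form of the
linking algebra of $N$ and $M$. It does not depend on $\chi$, it has norm
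$\Theta(cc^*)^{1/2}$, and it equals $d^{1/2}\Lambda_\chi(c)$ if also
$\chi(c^*c)<\infty$. If $a$ is entire for the relative modular group
$\sigma^{\Theta_1,\Theta}$, possibly between two different corners, then
$\Theta_1^{1/2}(ac)=\sigma^{\Theta_1,\Theta}_{-i/2}(a)\,\Theta^{1/2}c$.

We also need the usual Liouville argument.

\begin{lem}\label{Liouville}
Let $(\rho_t)$ be a $\sigma$-weakly continuous group of isometries of a von Neumann
algebra, and let $\pi$ be a normal representation. Let $Z_1,Z_2$ be non-singular
positive self-adjoint operators with $Z_1\pi(x)\supseteq\pi(\rho_{-i}(x))Z_2$ for
all entire $x$. Then $Z_1^{it}\pi(x)Z_2^{-it}=\pi(\rho_t(x))$ for all $x$.
\end{lem}

\begin{proof}
Let $x$ be entire, and let $\xi,\eta$ have compact spectral support for
$\log Z_2$ and $\log Z_1$ respectively. The entire function
$z\mapsto\langle\pi(\rho_z(x))Z_2^{iz}\xi,Z_1^{i\bar z}\eta\rangle$ is bounded on
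horizontal strips and has period $i$. So it is constant.
\end{proof}

\section{The operators $U$ and $V$}\label{sec2}

From now on, $\varphi$ and $\psi$ are as in Theorem~\ref{main}, with a common
constant $\lambda$. We write $\ket k$ for the map $\mathbb C\to K$ given by $k\in K$,
and $\bra k$ for its adjoint.

\subsection{Defining the operators}

Let $A$ act non-degenerately on $K$. By \eqref{hyp}, there is a bounded operator
$U$ on $K\ot H_\varphi$ such that
\begin{equation}\label{Udef}
U^*(k\ot\Lambda(y))=(\id\ot\Lambda)(\Delta y)k,\qquad
\lambda^{-1}G\le UU^*\le\lambda G .
\end{equation}
Taking the universal representation, we may regard
$U\in A^{**}\ot\cB(H_\varphi)$. Put $U'=(UU^*)^{-1}U$, with the inverse taken on
$\Ran G$. Then $U'U^*=UU'^*=G$. We write
$$
u_{\zeta\eta}=(\id\ot\omega_{\eta,\zeta})(U),\qquad
u'_{\zeta\eta}=(\id\ot\omega_{\eta,\zeta})(U').
$$
The mirror of $U^*$ is $V(\Lambda_\psi(x)\ot k)=(\Lambda_\psi\ot\id)(\Delta x)k$,
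and it satisfies $\lambda^{-1}G^r\le V^*V\le\lambda G^r$.

\begin{lem}\label{Ulemma}
We have $(\Delta\ot\id)(U)=U_{13}U_{23}$. For $X=U$ and for $X=U'$,
\begin{gather}
X=GXE,\qquad X\Delta(a)=(1\ot a)X,\qquad
X(1\ot Jc_{mn}J)=(b_{mn}\ot1)X,\label{Urel}\\
X_{13}G_{23}=E_{12}X_{13},\qquad X_{23}E_{12}=E_{13}X_{23}.\label{Ulegs}
\end{gather}
The elements $u_{\zeta\eta}$ belong to $A$ and span a dense subspace of it.
\end{lem}

\begin{proof}
We have $(\omega\ot\id)(U^*)\Lambda(y)=\Lambda((\omega\ot\id)(\Delta y))$, so the
first claim follows from coassociativity. For $X=U$, the first two relations in
\eqref{Urel} follow from \eqref{Udef}, and the third from \eqref{Emove} and
\eqref{rightmult}. They show that $UU^*$ commutes with $1\ot A$ and $B\ot1$, so
they also hold for $U'$. The third relation gives the first formula in
\eqref{Ulegs}. The identity $X(c\ot1)=X\Delta(c)=(1\ot c)X$, for $c\in C$, gives
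the second.

For $z\in\fN_\varphi$, and $y=y_1\sigma_{-i}(y_2^*)$ with $y_1,y_2$ in the Tomita
algebra,
\begin{equation}\label{coeff}
u_{\Lambda(z)\Lambda(y)}=(\id\ot\varphi)\bigl(\Delta(z^*)(1\ot y)\bigr)
=(\id\ot\omega_{\Lambda(y_1),\Lambda(y_2)})(\Delta(z^*)).
\end{equation}
The last claim now follows from the fullness of $\Delta$.
\end{proof}

\subsection{Invertibility}

Call a pair of bounded rows $(p_j)$, $(q_j)$ in $A^{**}$ a {\em presentation\/} of
$x$ if
$$
\sum_j\Delta(p_j)(1\ot q_j^*)=E(x\ot1).
$$
The partial sums are bounded and converge strongly. Call the presentation
{\em square-integrable\/} if $x,p_j\in\fN_\psi$ and $e_j\mapsto\Lambda_\psi(p_j)$
defines a bounded operator on $\ell^2$. In that case the closedness of
$\Lambda_\psi$ gives
\begin{equation}\label{Vpres}
V\Bigl(\sum_j\Lambda_\psi(p_j)\ot q_j^*k\Bigr)=E(\Lambda_\psi(x)\ot k).
\end{equation}

Let $(e_j)$ be an orthonormal basis of $H_\varphi$. Since
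$U_{13}U_{23}U'^*_{23}=E_{12}U_{13}$, the rows $(u_{\zeta e_j})$, $(u'_{\eta e_j})$
present $u_{\zeta\eta}$. Suppose that $\zeta=a^*\zeta_0$ with $a\in\fN_\psi$. Then
$u_{\zeta\eta}=(1\ot\bra{\zeta_0})U\Delta(a)(1\ot\ket\eta)$, so
\begin{equation}\label{sqint}
\Lambda_\psi(u_{\zeta\eta})=(1\ot\bra{\zeta_0})\,UV(\Lambda_\psi(a)\ot\eta).
\end{equation}
This is bounded in $\eta$, so the presentation is square-integrable.

\begin{prop}\label{range}
The vectors \eqref{sqint} are total in $H_\psi$. Moreover, $\Ran V=\Ran E$ and
$\Ran U^*=\Ran E$.
\end{prop}

\begin{proof}
Let $\cK$ be the closed span of the vectors \eqref{sqint}. By \eqref{Vpres},
$E(\cK\ot K)\subseteq V(\cK\ot K)$ for every $K$. So it is enough to show that
$\cK=H_\psi$; the claim about $U^*$ is then the mirror statement.

Take $K=H_\varphi$. By \eqref{coeff}, $\cK$ is the closed span of the vectors
$(\id\ot\omega)(V)\xi$, with $\omega\in\cB(K)_*$ and $\xi\in H_\psi$. Therefore
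$$
\Ran V\subseteq E(\cK\ot K)\subseteq V(\cK\ot K).
$$
By the mirror of \eqref{Urel}, $\cK$ is invariant under the operators
$J_\psi b_{mn}J_\psi$. So $\cK\ot K$ reduces $G^r$. Since $\ker V=\ker G^r$, it
follows that $G^r(\cK^\perp\ot K)=0$. Compressing the second leg by $b_{mm}$, we get
$J_\psi b_{mm}J_\psi\cK^\perp=0$ for all $m$. Hence $\cK^\perp=0$.
\end{proof}

Thus $U'^*=U^{-1}$ and $U^*U'=E$. Also
\begin{equation}\label{U'mult}
(\Delta\ot\id)(U')=U'_{13}U'_{23}.
\end{equation}
Indeed, both sides vanish on $\Ran(1-E_2)$, by \eqref{Ulegs}. Both give
$E_{12}G_{13}$ when multiplied on the right by $(\Delta\ot\id)(U^*)$, whose range
is $\Ran E_2$.

On $H_\psi\ot H_\varphi$, the operator $U^*$ is an invertible intertwiner from the
restriction of $1\ot\pi_\varphi$ to $\Ran G$ onto $(\pi_\psi\ot\pi_\varphi)\Delta$
on $\Ran E$. The former is quasi-equivalent to $\pi_\varphi$. The mirror statement
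holds too, so $\pi_\varphi$ and $\pi_\psi$ are quasi-equivalent. Furthermore,
$\Delta$ extends to an injective normal map on $M=\pi_\varphi(A)''$.

Until \S\ref{sub5.2} we work in $M$, acting standardly on $H=H_\varphi\cong H_\psi$.
The letters $B,C,\varphi,\psi$ then denote the weak closures and the normal
extensions. All the formulas above remain valid.

\section{An involution and its operator-valued weight}\label{sec3}

\subsection{The involution $\kappa$}\label{sub3.1}

\begin{defn}
A {\em duality\/} is a faithful normal $M$-module $K$ together with a closed,
densely defined, conjugate linear involution $\kappa$ on $K$ such that
$\kappa\,u_{\zeta\eta}\supseteq u'_{\eta\zeta}\,\kappa$ for all $\zeta,\eta\in H$.
\end{defn}

Let $\cG$ be the set of pairs $(x,\tilde x)$ in $M$ for which there are rows $p,q$
such that $(p,q)$ presents $x$ and $(q,p)$ presents $\tilde x$. Compare
\cite[\S5.2]{KVD2}. By \eqref{U'mult}, $\cG$ contains the pairs
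$(u_{\zeta\eta},u'_{\eta\zeta})$.

\begin{prop}\label{kappa}
There is a duality $(H,\kappa)$ such that $\kappa x\supseteq\tilde x\kappa$ for all
$(x,\tilde x)\in\cG$.
\end{prop}

\begin{proof}
Let $\cG_0\subseteq\cG$ consist of the pairs for which both presentations can be
taken square-integrable. It is stable under sums, under
$(x,\tilde x)\mapsto(tx,\bar t\tilde x)$ for $t\in\mathbb C$, and under the
exchange of $x$ and $\tilde x$. The rows $(p_ip'_j)$, $(q_iq'_j)$ show that
$(xy,\tilde x\tilde y)\in\cG_0$ whenever $(x,\tilde x)\in\cG$ and
$(y,\tilde y)\in\cG_0$. Formula \eqref{sqint} also holds for $U'$, so
$(u_{\zeta\eta},u'_{\eta\zeta})\in\cG_0$ for $\zeta,\eta\in\fN_\psi^*H$. By
Proposition~\ref{range}, it only remains to show that
$\Lambda_\psi(x)\mapsto\Lambda_\psi(\tilde x)$, for $(x,\tilde x)\in\cG_0$, is well
defined and closable.

Let $\alpha,\beta\in H$ be right bounded for $\psi$, and define $\alpha'\in M'$ by
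$\alpha'\Lambda_\psi(p)=p\alpha$, and $\beta'$ likewise. By the mirror of
\eqref{rightmult}, for $p,q\in\fN_\psi$ and $k,l\in H$,
$$
\bigl\langle G^r(\Lambda_\psi(p)\ot q^*k),\,\alpha'^*l\ot\beta\bigr\rangle
=\sum_{m\sim n}r_m\langle pb_{nm}\alpha,l\rangle\langle k,qb_{nm}\beta\rangle .
$$
Exchanging $(p,\alpha,l)$ with $(q,\beta,k)$ replaces this number by its complex
conjugate. Now \eqref{Vpres} and $V^{-1}V=G^r$ give
$$
\bigl\langle V^{-1}(\Lambda_\psi(x)\ot k),\,\alpha'^*l\ot\beta\bigr\rangle
=\overline{\bigl\langle V^{-1}(\Lambda_\psi(\tilde x)\ot l),\,
\beta'^*k\ot\alpha\bigr\rangle}.
$$
Since $V^{-1}$ is bounded, this passes to the closure of the graph. If
$(0,\tilde\xi)$ lies in the closure, we get $V^{-1}(\tilde\xi\ot l)=0$. So
$E(\tilde\xi\ot l)=0$ for all $l$, and therefore $\tilde\xi=0$.
\end{proof}

\subsection{The operator-valued weight $\cT$}

Fix a duality $(K,\kappa)$, with polar decomposition $\kappa=IL^{1/2}$. Let
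$Q=(I\ot J)(L\ot\nabla)^{1/2}$, the closure of $\kappa\ot T$. It is an involution.

\begin{lem}\label{Qlemma}
We have $QU^*\supseteq U'Q$ and $QU'\supseteq U^*Q$. The projections $E$ and $G$
commute with $L^{it}\ot\nabla^{it}$, and $(I\ot J)E(I\ot J)=G$. Moreover,
\begin{equation}\label{Lbase}
Ib_{mn}I=c_{mn},\qquad \Ad L^{it}|_B=\sigma^\nu_{-t},\qquad
\Ad L^{it}|_C=\sigma^\mu_t .
\end{equation}
\end{lem}

\begin{proof}
Since $\Delta$ preserves adjoints,
$T(\omega_{k,l}\ot\id)(U^*)\supseteq(\omega_{l,k}\ot\id)(U^*)T$. For
$k\in\cD(\kappa)$, $l\in\cD(\kappa^*)$, $\xi\in\cD(T)$ and $\eta\in\cD(T^*)$, it
follows that
\begin{align*}
\langle\kappa^*l\ot T^*\eta,\,U^*(k\ot\xi)\rangle
&=\langle(\omega_{\kappa^*l,k}\ot\id)(U^*)T\xi,\eta\rangle
=\langle\kappa^*l,\,u_{T\xi,\eta}k\rangle\\
&=\langle u'_{\eta,T\xi}\kappa k,\,l\rangle
=\langle U'(\kappa k\ot T\xi),\,l\ot\eta\rangle .
\end{align*}
This proves the first inclusion. The second follows because $Q=Q^{-1}$. Combining
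them, $QE\supseteq GQ$, and hence $Q(2E-1)=(2G-1)Q$. Uniqueness of the polar
decomposition gives the claims about $E$ and $G$. Comparing coefficients in
Lemma~\ref{base} gives \eqref{Lbase}.
\end{proof}

Let $N=E(\cB(K)\ot M)E$, and regard $M$ as a subalgebra of $N$ through $\Delta$.
For $k\in K$, define the column $z_k=E(\ket k\ot1)$. We abbreviate
$(\omega_{l,k}\ot\id)(x)$ by $\bra kx\ket l$, and put $\Tr_L=\Tr(L\,\cdot\,)$. If
$\sigma^\theta|_C=\sigma^\mu$, then $E$ lies in the centralizer of $\Tr_L\ot\theta$,
by \eqref{Lbase}. We use the same notation for the restriction of this weight
to $N$.

On $\Ran E$, define
$$
Y=U^*Q=QU'.
$$
By Lemma~\ref{Qlemma} and Proposition~\ref{range}, the two expressions agree and
have the same domain, and $Y$ is a closed, densely defined involution. Write
$Y=\cJ Z^{1/2}$ for its polar decomposition. Then $\cJ^2=1$, $\cJ$ commutes with
$Z^{it}$, and
\begin{equation}\label{Z}
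Z=U'^*(L\ot\nabla)U'.
\end{equation}

\begin{prop}\label{Tprop}
We have $\cJ\Delta(x)\cJ=1\ot JxJ$ on $\Ran E$, for $x\in M$. There is an
operator-valued weight $\cT:N\to M$ with $d(\varphi\cT)/d\varphi'=Z$, and it has the
following properties.
\begin{enumerate}
\item $\cT(z_kxz_l^*)=\bra{\kappa k}\Delta x\ket{\kappa l}$ for $x\in M$ and
$k,l\in\cD(\kappa)$.
\item $\lambda^{-1}\,\Tr_L\ot\varphi\le\varphi\cT\le\lambda\,\Tr_L\ot\varphi$.
\item The vectors $\Lambda(z_kx)$, for $k\in\cD(\kappa)$ and
$x\in\fN_\varphi\cap\fN_\varphi^*$, span a core for $Z^{1/2}$.
\item For any weight $\theta$ on $M$, the vectors $\Lambda(\Delta(y)z_k)$, for
$k\in\cD(\kappa)$ and $y\in\fN_\varphi\cap\fN_\theta^*$, span a core for
$(d(\theta\cT)/d\varphi')^{1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
For a weight $\theta$ on $M$, put $Z_\theta=U'^*(L\ot d\theta/d\varphi')U'$ on
$\Ran E$. It is non-singular, positive and self-adjoint, because $U'$ maps $\Ran E$
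bijectively onto $\Ran G$, which reduces $L\ot d\theta/d\varphi'$. By \eqref{Urel},
$Z_\theta\Delta(x)\supseteq\Delta(\sigma^{\theta,\varphi}_{-i}(x))Z$ for entire $x$.
Lemma~\ref{Liouville} gives
\begin{equation}\label{Ztheta}
Z^{it}\Delta(x)Z^{-it}=\Delta(\sigma_t(x)),\qquad
Z_\theta^{it}=\Delta\bigl((D\theta:D\varphi)_t\bigr)Z^{it}.
\end{equation}

For $\sigma$-entire $x$ we thus have
$Z^{1/2}\Delta(x)\supseteq\Delta(\sigma_{-i/2}(x))Z^{1/2}$. On the other hand,
$Y=QU'$ gives
\begin{equation}\label{YDelta}
Y\Delta(x)\supseteq(1\ot J\sigma_{-i/2}(x)J)\,Y .
\end{equation}
Comparing the two, we obtain $\cJ\Delta(x)\cJ=1\ot JxJ$. Since $\cJ$ commutes with
$Z^{it}$, the latter implements $\Ad\nabla^{it}$ on $M'$. By (F1), (F2) and
\eqref{Ztheta}, $\cT$ exists and $d(\theta\cT)/d\varphi'=Z_\theta$. As
$U'\Lambda(\Delta(y)z_k)=G(k\ot\Lambda(y))$, this proves (4). Statements (2) and
(3) follow from $Y=U^*Q$ and \eqref{Udef}.

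For (1), let $x\in\fN_\varphi\cap\fN_\varphi^*$, and let $y$ be in the Tomita
algebra. We have $Y\Lambda(z_kx)=\Lambda(\Delta(x^*)z_{\kappa k})$. So by
\eqref{YDelta},
$$
Y\Lambda(\Delta(y)z_kx)=\Lambda(\Delta(x^*)z_{\kappa k}y^*).
$$
Taking norms,
$\varphi\bigl(y\cT(z_kxx^*z_k^*)y^*\bigr)
=\varphi\bigl(y\bra{\kappa k}\Delta(xx^*)\ket{\kappa k}y^*\bigr)$. This gives (1)
for $k=l$ on $\fM_\varphi^+$. Letting $xx^*$ increase to $1$, we see that
$\cT(z_kz_k^*)$ is bounded. Now (1) follows by normality and polarization.
\end{proof}

\subsection{A characterization of the base algebras}

Let $f=\sum_{m\in\Gamma_0}c_{mm}$. By \eqref{Lbase}, $\cD(\kappa)\cap fK$ is dense
in $fK$. Let $a=\kappa k$ belong to this subspace. Then
$z_k=\Omega\sum_{m\in\Gamma_0}r_m^{1/2}\ket{b_{mm}k}\ot c_{mm}$. If
$\sigma^\theta|_C=\sigma^\mu$, then $\Omega$ and the $b_{mm}\ot1$ lie in the
centralizer of $\Tr_L\ot\theta$. Therefore
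\begin{equation}\label{diag}
(\Tr_L\ot\theta)(z_kyz_k^*)=\sum_{m\in\Gamma_0}r_m\|c_{mm}a\|^2\,
\theta(c_{mm}yc_{mm}),\qquad y\in M^+ .
\end{equation}

\begin{prop}\label{fixed}
For $x\in M$, we have $x\in C$ if and only if $\Delta x=E(x\ot1)=(x\ot1)E$.
Similarly, $x\in B$ if and only if $\Delta x=E(1\ot x)=(1\ot x)E$.
\end{prop}

\begin{proof}
The solutions of the first pair of equations form a von Neumann algebra containing
$C$. So it is enough to show that a projection $p\le f$ in this algebra lies in
$C$. For $y\in\fM_\varphi^+$ and $a$ as above,
$\cT(z_kpypz_k^*)=\bra{pa}\Delta y\ket{pa}$. By \eqref{diag},
Proposition~\ref{Tprop}\,(2) and \eqref{Udef},
$$
r_m\|c_{mm}a\|^2\varphi(c_{mm}pypc_{mm})\le\lambda^2\|pa\|^2\varphi(y),
\qquad m\in\Gamma_0 .
$$
If $pc_{mm}\ne0$, choose $y$ with $pypc_{mm}\neq0$. Then $\|c_{mm}a\|$ is bounded by
a multiple of $\|pa\|$ on $fK$, and so $c_{mm}\le p$. Hence $p$ is a sum of
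projections $c_{mm}$. The second claim is the mirror of the first.
\end{proof}

\section{The scaling group and the cocycle}\label{sec4}

\subsection{The two operator-valued weights commute}

Keep the duality $(K,\kappa)$, and fix a mirror duality $(H,\kappa^r)$. It gives
$\cT^r:N^r=E(M\ot\cB(H))E\to M$ and columns $w_l=E(1\ot\ket l)$. Put
$N_2=E_2(\cB(K)\ot M\ot\cB(H))E_2$. This algebra contains $N$ through
$\id\ot\Delta$, and $N^r$ through $\Delta\ot\id$. So we have two operator-valued
weights from $N_2$ to $M$:
$$
\cT_1=\cT\circ(\id\ot\cT^r),\qquad\cT_2=\cT^r\circ(\cT\ot\id).
$$

\begin{prop}\label{square}
$\cT_1=\cT_2$.
\end{prop}

\begin{proof}
Consider a column $c=\sum_iE_{12}\bigl(\ket{k_i}\ot\Delta(y_i)w_{l_i}\bigr)$, where
the sum is finite, $k_i\in\cD(\kappa)$, $l_i\in\cD(\kappa^r)$ and
$y_i\in\fN_\psi\cap\fN_\varphi^*$. Put $a_i=\kappa k_i$ and
$\beta_{ij}=\cT^r(w_{l_i}w_{l_j}^*)$. By the mirror of
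Proposition~\ref{Tprop}\,(1), $\beta_{ij}\in B$. By Proposition~\ref{Tprop}\,(1)
itself,
$$
\cT_1(cc^*)=\sum_{i,j}\bra{a_i}\Delta(y_i\beta_{ij}y_j^*)\ket{a_j}.
$$
Let $(f_s)$ be an orthonormal basis of $K$, and put
$y_{is}=\bra{a_i}\Delta y_i\ket{f_s}$. By coassociativity,
$(\cT\ot\id)(cc^*)=\sum_sc_sc_s^*$, where $c_s=\sum_i\Delta(y_{is})w_{l_i}$. So
$$
\cT_2(cc^*)=\sum_s\sum_{i,j}y_{is}\beta_{ij}y_{js}^*
=\sum_{i,j}\bra{a_i}\Delta(y_i)(1\ot\beta_{ij})\Delta(y_j^*)\ket{a_j}
=\cT_1(cc^*).
$$

By Proposition~\ref{Tprop}\,(2), $\varphi\cT_1$ lies between two multiples of the
restriction to $N_2$ of $\Tr_L\ot\varphi\cT^r$. The projection $E_2$ is in the
centralizer of the latter weight. By the mirror of Proposition~\ref{Tprop}\,(4), the
vectors $\Lambda_\psi(c)$ form a core for the square root of its spatial
derivative with respect to $\psi'$. So they also form a core for
$(d(\varphi\cT_1)/d\psi')^{1/2}$. By (F1), $\varphi\cT_2\le\varphi\cT_1$. The mirror
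argument gives $\psi\cT_1\le\psi\cT_2$. By (F2), $\cT_1=\cT_2$.
\end{proof}

\subsection{The group $\tau$ and the cocycle $D$}

On $\Ran E$, define
$$
D_t=\bigl(D\varphi\cT:D(\Tr_L\ot\varphi)\bigr)_t=Z^{it}(L^{-it}\ot\nabla^{-it}).
$$

\begin{prop}\label{tau}
The formula $\tau_t=\Ad L^{it}$ defines a one-parameter group of automorphisms of
$M$, and $D_t\in E(M\ot M)E$. Neither depends on the duality. Moreover,
\begin{equation}\label{cocycle}
\Delta\tau_t=(\tau_t\ot\tau_t)\Delta,\qquad
(\Delta\ot\id)(D_t)=(\id\ot\Delta)(D_t)\,(1\ot D_t).
\end{equation}
\end{prop}

\begin{proof}
Write $M'_K$ and $B'_K$ for the commutants on $K$. The group $\rho_t=\Ad Z^{it}$
preserves $\Delta(M)'\cap N$. For $q$ in this algebra, the modular group of
$\varphi\cT_1$ sends $(\id\ot\Delta)(q)$ to $(\id\ot\Delta)(\rho_t(q))$. The modular
group of $\varphi\cT_2$ sends $q_{12}E_2$ to $\rho_t(q)_{12}E_2$. To see the latter,
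extend $\varphi\cT^r$ to a weight on $M\ot\cB(H)$ with $E$ in its centralizer, and
use (F2) to compare it with $\varphi\ot\Tr$.

Take $q=(x'\ot1)E$ with $x'\in M'_K$. Then $(\id\ot\Delta)(q)=q_{12}E_2$. By
Proposition~\ref{square},
$$
(\id\ot\Delta)(\rho_t(q))=\rho_t(q)_{12}E_{23}=E_{23}\,\rho_t(q)_{12}.
$$
By Proposition~\ref{fixed}, $\rho_t(q)\in E(\cB(K)\ot C)E$. By Lemma~\ref{base}, this
algebra is $(B'_K\ot1)E$. So $\rho_t(q)=(y\ot1)E$ with $y\in B'_K$. Then $y\ot1$
commutes with $\Delta(M)$, and $y\in M'_K$ by fullness. Thus $\rho$ induces a
one-parameter group on $M'_K$, which we also call $\rho$.

For $\rho$-entire $x'\in M'_K$ we have $Z(x'\ot1)\supseteq(\rho_{-i}(x')\ot1)Z$. The
operators $U$ and $U'$ commute with $M'_K\ot1$. So by \eqref{Z}, the same inclusion
holds with $Z$ replaced by the restriction of $L\ot\nabla$ to $\Ran G$.
Lemma~\ref{Liouville} gives $(L^{it}x'L^{-it}\ot1)G=(\rho_t(x')\ot1)G$, that is,
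$L^{it}x'L^{-it}=\rho_t(x')$. Hence $\Ad L^{it}$ preserves $M$, and $D_t$ commutes
with $M'_K\ot1$. It also commutes with $1\ot M'$, so $D_t\in M\ot M$.

A direct sum of two dualities is a duality, for which $L$ and $Z$ are the direct
sums. This proves that $\tau$ and $D$ do not depend on the duality.

Now let $M$ act on $K_2=E(K\ot K)$ through $\Delta$, and let $\Sigma$ be the flip.
By \eqref{Lbase}, $\Sigma(\kappa\ot\kappa)$ commutes with $E$, so it restricts to an
involution $\kappa_2$ on $K_2$. For $k,l\in\cD(\kappa)$, we have
\begin{align*}
\Delta(u_{\zeta\eta})(k\ot l)&=\sum_ju_{\zeta e_j}k\ot u_{e_j\eta}l,\\
\Delta(u'_{\eta\zeta})(\kappa l\ot\kappa k)
&=\sum_ju'_{\eta e_j}\kappa l\ot u'_{e_j\zeta}\kappa k,
\end{align*}
with convergence in norm. So $(K_2,\kappa_2)$ is a duality. Its positive part comes
from $L\ot L$, which gives the first formula in \eqref{cocycle}.

The operator-valued weight of $\kappa_2$ is $\cT\circ(\id\ot\cT)$. Indeed, by
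Proposition~\ref{Tprop}\,(1), both send
$E_2(\ket k\bra{k'}\ot\ket l\bra{l'}\ot x)E_2$ to
$$
\bra{\kappa l\ot\kappa k}(\Delta\ot\id)(\Delta x)\ket{\kappa l'\ot\kappa k'}.
$$
After composition with $\varphi$, both lie between multiples of
$\Tr_L\ot\Tr_L\ot\varphi$. So they agree on a common core, and they are equal by
(F1). The second formula in \eqref{cocycle} is now the chain rule for the three
weights $\varphi\cT\circ(\id\ot\cT)$, $\Tr_L\ot\varphi\cT$ and
$\Tr_L\ot\Tr_L\ot\varphi$.
\end{proof}

\subsection{The partial isometries $W$ and $W^r$}

Define $W=(I\ot J)\cJ E$ on $K\ot H$. By Lemma~\ref{Qlemma} and
Proposition~\ref{Tprop},
\begin{equation}\label{W}
W^*W=E,\qquad WW^*=G,\qquad W\Delta(x)=(1\ot x)W .
\end{equation}
Since $\Delta b=E(1\ot b)$, the operator $W$ commutes with $1\ot B$ and with
$1\ot JBJ$. Its mirror is $W^r=(J\ot I^r)\cJ^rE$, on $H\ot H$.

For $k\in\cD(\kappa)$, define $\ell_k:H\to K\ot H$ by
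$\ell_k\xi=\cJ E(\kappa k\ot J\xi)$. Then $\ell_kx=\Delta(x)\ell_k$ for $x\in M$.

\begin{lem}\label{ell}
Let $\theta$ be a weight on a corner $p(M\ot\cB(K_1))p$ of full central support,
and let $c=pc:H\to H\ot K_1$ be a column with $\theta(cc^*)<\infty$. Then
$$
\bigl(\theta\circ(\cT\ot\id)\bigr)^{1/2}\bigl((\Delta\ot\id)(c)\,z_k\bigr)
=(\ell_k\ot1)\,\theta^{1/2}c .
$$
\end{lem}

\begin{proof}
First let $K_1=\mathbb C$, $\theta=\varphi$ and
$c=y\in\fN_\varphi\cap\fN_\varphi^*$. The left side is
$$
Z^{1/2}U^*(k\ot\Lambda(y))=\cJ QG(k\ot\Lambda(y))
=\cJ E(\kappa k\ot\Lambda(y^*))=\ell_k\,\varphi^{1/2}y .
$$
For general $\theta$, let $c=ay$, where the column $a=pa$ is entire for
$\sigma^{\theta,\varphi}$. By (F2) and (F3), both sides are obtained from the first
case by applying $(\Delta\ot\id)(\sigma^{\theta,\varphi}_{-i/2}(a))$. The vectors
$\theta^{1/2}(ay)$ are total in $\Ran p$. Finally, the left side has squared norm
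$\theta(c\,\cT(z_kz_k^*)c^*)\le\|\kappa k\|^2\theta(cc^*)$, so both sides are
continuous in $\theta^{1/2}c$.
\end{proof}

Let $P^{it}$ be the canonical implementation of $\tau_t$ on $H$.

\begin{prop}\label{Wcommute}
\begin{enumerate}
\item $W_{12}$ commutes with $W^r_{23}$ and with its adjoint.
\item $W$ commutes with $L^{it}\ot P^{it}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1). For $y\in\fN_\varphi^*$, consider the column
$$
c=(\Delta\ot\id)(\Delta(y)w_l)\,z_k=(\id\ot\Delta)(\Delta(y)z_k)\,w_l .
$$
Lemma~\ref{ell} and its mirror give
$$
(\varphi\cT_2)^{1/2}c=(\ell_k\ot1)\ell^r_l\,\varphi^{1/2}y,\qquad
(\varphi\cT_1)^{1/2}c=(1\ot\ell^r_l)\ell_k\,\varphi^{1/2}y .
$$
These are equal by Proposition~\ref{square}. Since
$\ell_k\xi=(I\ot J)W(\kappa k\ot J\xi)$, and similarly for $\ell^r_l$, it follows that
$W_{12}$ commutes with $W^r_{23}$. The initial and final projections of $W^r$ have
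their first legs in $B$ and $JBJ$. So $W_{12}$ commutes with them too, and hence
with $(W^r_{23})^*$.

(2). Let $\alpha_t=\Ad L^{it}\ot\tau_t$. It is an automorphism of $N$, and
$\alpha_t\Delta=\Delta\tau_t$. Put $\cT_{(t)}=\tau_{-t}\cT\alpha_t$. Since $\kappa$
commutes with $L^{it}$, this operator-valued weight also satisfies
Proposition~\ref{Tprop}\,(1). By Proposition~\ref{Tprop}\,(3) and (F1),
$\cT_{(t)}\le\cT$ for all $t$. Transporting this inequality by $\alpha_{-t}$ gives
$\cT\le\cT_{(-t)}$. Hence $\cT\alpha_t=\tau_t\cT$.

By transport of structure and Lemma~\ref{ell}, for $y\in\fN_\varphi^*$,
\begin{align*}
(L^{it}\ot P^{it})\,\ell_k\,\varphi^{1/2}y
&=(\varphi\tau_{-t}\cT)^{1/2}\bigl(\Delta(\tau_t(y))z_{L^{it}k}\bigr)\\
&=\ell_{L^{it}k}\,(\varphi\tau_{-t})^{1/2}\tau_t(y)
=\ell_{L^{it}k}\,P^{it}\varphi^{1/2}y .
\end{align*}
So $L^{it}\ot P^{it}$ commutes with $\cJ E$. It also commutes with $I\ot J$.
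\end{proof}

\section{The Haar weights and the antipode}\label{sec5}

\subsection{The cocycle is a coboundary}

For $t\in\mathbb R$, let
$$
\cL_t=\bigl\{v\nabla^{it}:\ v\in M\cap C',\ \Delta(v)D_t=(1\ot v)E\bigr\}
\subseteq\cB(H).
$$
For $h=v\nabla^{it}$, the equation reads $\Delta(v)Z^{it}=(L^{it}\ot h)E$. With
\eqref{Ztheta} and Proposition~\ref{fixed}, this gives
\begin{equation}\label{bundle}
\cL_s\cL_t\subseteq\cL_{s+t},\qquad\cL_t^*=\cL_{-t},\qquad\cL_0=B .
\end{equation}
We first show that these spaces are large. The operators
$F_t=D_t(P^{it}\ot\nabla^{it})$ form a strongly continuous unitary group on
$E(H\ot H)$, and $F_t\Delta(x)=\Delta(\sigma_t(x))F_t$.

\begin{prop}\label{slices}
For every $\omega\in\cB(H)_*$, we have $(\id\ot\omega)(\cJ^rF_t\cJ^r)\in\cL_t$.
\end{prop}

\begin{proof}
Put $\tilde F_t=W^rF_tW^{r*}$. Then
$\cJ^rF_t\cJ^r=(J\ot I^r)\tilde F_t(J\ot I^r)$. So we must show that
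$JnJ\in\cL_t$ for every slice $n=(\id\ot\omega)(\tilde F_t)$.

By the mirror of \eqref{W}, $nx=\sigma_t(x)n$ for $x\in M$. So $JnJ=v\nabla^{it}$
with $v\in M$. The operators $W^r$ and $D_t$ commute with $JCJ\ot1$, and
$\tau_t=\sigma_t$ on $C$. Therefore $v$ commutes with $C$.

By \eqref{W} and its mirror, the cocycle identity in \eqref{cocycle} can be written
$$
W_{12}^*(D_t)_{23}W_{12}=W_{23}^{r*}(D_t)_{12}W^r_{23}(D_t)_{23}.
$$
Multiply on the right by $L^{it}\ot P^{it}\ot\nabla^{it}$. By
Proposition~\ref{Wcommute}\,(2), we get
$$
W_{12}^*(L^{it}\ot F_t)W_{12}=W_{23}^{r*}(D_t)_{12}W^r_{23}(L^{it}\ot F_t).
$$
Now conjugate by $W^r_{23}$. We use Proposition~\ref{Wcommute}\,(1), and the fact
that the first leg of $W^rW^{r*}$ lies in $M'$. This gives
$$
W_{12}^*(L^{it}\ot\tilde F_t)W_{12}=(D_t)_{12}(L^{it}\ot\tilde F_t),
$$
and therefore $W^*(L^{it}\ot n)W=D_t(L^{it}\ot n)$.

On $\Ran E$, the two sides of the last equation are
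\begin{align*}
W^*(L^{it}\ot n)W&=\cJ(L^{it}\ot v\nabla^{it})\cJ=\cJ(1\ot v)D_t^*Z^{it}\cJ,\\
D_t(L^{it}\ot n)&=(1\ot JvJ)Z^{it}=\cJ\Delta(v)Z^{it}\cJ .
\end{align*}
Hence $(1\ot v)D_t^*=\Delta(v)$, as required.
\end{proof}

\begin{theorem}\label{Haar}
There is a weight $\varphi_0$ on $M$ with $\varphi_0\cT=\Tr_L\ot\varphi_0$, whose
modular group $\sigma^0$ is trivial on $B$ and equals $\sigma^\mu$ on $C$. It
satisfies $(\id\ot\varphi_0)(\Delta x)=(\varphi_0)_C(x)$ for $x\in\fM_{\varphi_0}$.
\end{theorem}

\begin{proof}
Let $m,n\in\Gamma_0$. By \eqref{bundle}, a non-zero element of $b_{mm}\cL_tb_{nn}$
is a multiple of a unitary from $b_{nn}H$ onto $b_{mm}H$, and two such elements are
proportional. For given $n$ and $t$, this space is non-zero for at most one $m$,
because $b_{m'm'}Bb_{mm}=0$ for distinct $m,m'\in\Gamma_0$.

With $\Omega$ as in \eqref{Omega}, consider the strongly continuous unitary group
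$\Omega^*\cJ^rF_t\cJ^r\Omega$ on $\bigoplus_{n\in\Gamma_0}b_{nn}H\ot c_{nn}H$. By
Proposition~\ref{slices}, its $(m,n)$ block lies in $b_{mm}\cL_tb_{nn}\ot\cB(H)$.
By continuity, the $(n,n)$ block is non-zero for small $|t|$. So the $n$-th summand
is invariant for small $|t|$, and hence for all $t$. On this summand the group
consists of elementary tensors. It therefore induces a continuous one-parameter
group of automorphisms of $\cB(b_{nn}H)$. This is implemented by a strongly
continuous unitary group $(h_{n,t})_t$, and $h_{n,t}\in b_{nn}\cL_tb_{nn}$. Put
$$
h_t=\sum_{n\in\Gamma_0}\ \sum_{m\sim n}b_{mn}h_{n,t}b_{nm}\in\cL_t .
$$
This is a strongly continuous unitary group on $H$ that commutes with $B$.

The unitaries $v_t=h_t\nabla^{-it}\in M\cap C'$ form a $\sigma$-cocycle. By Connes'
theorem \cite[VIII.3.8]{Tk}, there is a weight $\varphi_0$ with
$(D\varphi_0:D\varphi)_t=v_t$. Its modular group $\sigma^0_t=\Ad h_t$ has the stated
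restrictions. Moreover,
$$
\bigl(D\varphi_0\cT:D(\Tr_L\ot\varphi_0)\bigr)_t=\Delta(v_t)D_t(1\ot v_t^*)=E .
$$
So $\varphi_0\cT=\Tr_L\ot\varphi_0$. For $y\in\fN_{\varphi_0}$ and
$k\in\cD(\kappa)$, it follows that
\begin{align*}
\varphi_0\bigl(\bra{\kappa k}\Delta(y^*y)\ket{\kappa k}\bigr)
&=(\Tr_L\ot\varphi_0)(z_ky^*yz_k^*)\\
&=\|E(L^{1/2}k\ot J\Lambda_{\varphi_0}(y))\|^2
=\|G(\kappa k\ot\Lambda_{\varphi_0}(y))\|^2 .
\end{align*}
Since $\kappa$ has dense range and $\Lambda_{\varphi_0}$ is closed, the last claim
follows.
\end{proof}

Two consequences will be used below. First, comparing modular groups,
\begin{equation}\label{Deltasigma}
\Delta\sigma^0_t=(\tau_t\ot\sigma^0_t)\Delta .
\end{equation}
Second, choose unit vectors $a_m\in c_{mm}\cD(\kappa)$ for all $m\in\Gamma$. Every
$m$ can be taken as a representative of its class, so \eqref{diag} gives
\begin{equation}\label{strong}
\varphi_0(y)=\sum_{m\in\Gamma}r_m^{-1}\,\varphi_0\bigl(\bra{a_m}\Delta y\ket{a_m}\bigr),
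\qquad y\in M^+ .
\end{equation}
The mirror of Theorem~\ref{Haar} gives a right invariant weight $\psi_0$ on $M$.

\subsection{Return to the $C^*$-algebra}\label{sub5.2}

Section~\ref{sec2} applies to $\varphi_0$, with $M$ in place of $A^{**}$ and with
$\lambda=1$. It gives a partial isometry $U_0=U_0'$ with $U_0^*U_0=E$. Let $A_0$ be
the closed span of its slices $(\id\ot\omega)(U_0)$. As in \eqref{coeff}, this is
also the closed span of the elements $(\id\ot\omega)(\Delta y)$, with
$\omega\in M_*$ and $y\in\fN_{\varphi_0}\cap\fN_{\varphi_0}^*$. So $A_0$ is
self-adjoint. We write $[\ \cdot\ ]$ for the closed linear span.

\begin{prop}\label{Cstar}
We have $A_0=A$. The restrictions of $\varphi_0$ and $\psi_0$ to $A$ are KMS weights.
They are left and right invariant, respectively, in the sense of \cite{KVD2}.
\end{prop}

\begin{proof}
{\em The algebra.\/} By Lemma~\ref{Ulemma},
$U_{12}(U_0)_{13}(U_0)_{23}=(U_0)_{23}U_{12}$. With \eqref{Ulegs}, this gives
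$$
U_{12}(U_0)_{13}=(U_0)_{23}U_{12}(U_0)_{23}^{-1},\qquad
(U_0)_{23}^{-1}U_{12}(U_0)_{13}(U_0)_{23}=E_{23}U_{12}.
$$
Slicing the last two legs, we get $[AA_0]=A$. Exchanging $U$ and $U_0$ gives
$[A_0A]=A_0$. Both spaces are self-adjoint, so $A_0=A$. By the mirror statement,
$A$ is also the closed span of the elements
\begin{equation}\label{rightslices}
(\omega\ot\id)(\Delta y),\qquad y\in\fN_{\psi_0},
\end{equation}
where $\omega\in M_*$ has the form $\langle\Lambda_{\psi_0}(\,\cdot\,),\eta\rangle$ on
$\fN_{\psi_0}$. These elements depend norm-continuously on $\Lambda_{\psi_0}(y)$.
For $y\in\fN_{\varphi_0}^*\fN_{\psi_0}$ they lie in $\fN_{\varphi_0}^*$, by left
invariance. So $\varphi_0$ is densely defined on $A$.

{\em The modular group.\/} By \eqref{Deltasigma}, $\tau_t$ sends
$(\id\ot\omega_{\eta,\zeta})(U_0)$ to the slice of $U_0$ at the vectors
$\nabla_{\varphi_0}^{it}\eta$, $\nabla_{\varphi_0}^{it}\zeta$. So $\tau$ preserves
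$A$ and is norm-continuous on it.

Put $\gamma_t=\sigma^0_t\tau_{-t}$. By \eqref{cocycle} and \eqref{Deltasigma},
$\Delta\gamma_t=(\id\ot\gamma_t)\Delta$. Also $\gamma_t|_B=\sigma^\nu_t$. The mirror
of \eqref{strong} then shows that $\psi_0(\gamma_t(y))=\psi_0(y)$ for
$y\in\fM_{\psi_0}^+$. Hence, for $y\in\fN_{\psi_0}$, the map
$t\mapsto\Lambda_{\psi_0}(\gamma_t(y))$ is weakly continuous and has constant norm.
So it is norm-continuous. Now $\gamma_t$ acts on \eqref{rightslices} by replacing
$y$ with $\gamma_t(y)$. Therefore $\sigma^0_t=\gamma_t\tau_t$ preserves $A$ and is
norm-continuous on it. Thus $\varphi_0|_A$ is a KMS weight, and its normal
extension to $M$ is $\varphi_0$.

{\em Invariance.\/} Let $x\in A\cap\fM_{\varphi_0}^+$, and put
$c=(\varphi_0)_C(x)\in M(C)$. Let $\theta\in A^*_+$, and put
$y=(\theta\ot\id)(\Delta x)\in A^+$. The functionals
$\theta_m=(\theta\ot\omega_{a_m,a_m})\Delta$ are normal on $M$. Indeed,
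$\Delta=U^{-1}(1\ot\,\cdot\,)U$ when the first leg acts in the GNS representation
of $\theta$. By coassociativity and Theorem~\ref{Haar},
$$
\varphi_0\bigl(\bra{a_m}\Delta y\ket{a_m}\bigr)
=\varphi_0\bigl((\theta_m\ot\id)(\Delta x)\bigr)=\theta_m(c)=r_m\,\theta(b_{mm}c).
$$
So \eqref{strong} gives $\varphi_0(y)=\theta(c)$. Consequently, the increasing net
of slices of $\Delta x$ that defines $(\id\ot\varphi_0)(\Delta x)$ converges to $c$
pointwise on $A^*_+$. By Dini's theorem, it converges strictly. Thus
$\Delta x\in\overline{\fM}_{\id\ot\varphi_0}$ and
$(\id\ot\varphi_0)(\Delta x)\in M(C)$. The claims about $\psi_0$ are the mirror
statements.
\end{proof}

\subsection{The antipode}

\begin{proof}[Proof of Theorem~\ref{main}]
The last condition in \cite[Definition~1.2]{KVD2} asks that $\sigma^0$ restrict to a
$\nu$-preserving group on $B$. This holds because $\sigma^0$ is trivial on $B$. So
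(1) and (2) follow from Proposition~\ref{Cstar} and the end of Section~\ref{sec2}.
The claims about $U$ in (3) are in Proposition~\ref{range}.

Take $\kappa$ as in Proposition~\ref{kappa}. The set $\cG$ contains the pairs coming
from $U_0$, so $\kappa$ is also a duality for $\varphi_0$. In that case $U_0$ is a
partial isometry. The polar decomposition of the corresponding operator $Y$ then
gives
$$
(I\ot J)U_0^*(I\ot J)=U_0,\qquad
(L^{it}\ot\nabla_{\varphi_0}^{it})U_0=U_0(L^{it}\ot\nabla_{\varphi_0}^{it}).
$$
Now $U_0$ is the left regular representation of \cite{KVD2}. These two relations are
the ones that determine the unitary antipode and the scaling group on its slices
\cite[\S4.4]{KVD2}. So the unitary antipode is $R(x)=Ix^*I$, and the scaling group
is $\tau$.

For $(x,\tilde x)\in\cG$, the inclusion $\kappa x\supseteq\tilde x\kappa$ says that
$x\in\cD(\tau_{-i/2})$ and $\tau_{-i/2}(x)=I\tilde xI$. That is,
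$S(x)=\tilde x^*$. Taking $(x,\tilde x)=(u_{\zeta\eta},u'_{\eta\zeta})$ completes the
proof of (3).
\end{proof}

\begin{rem}
(1). The lower bounds in Definition~\ref{QI} cannot be omitted. Let
$A=c_0(\{0,1,2,\dots\})$, $(\Delta f)(m,n)=f(m+n)$ and $B=\mathbb C$. The conditions
of \S\ref{sub1.1} hold, and the counting weight satisfies both upper bounds with
$\lambda=1$. But the translate of $\delta_0$ by $1$ is zero. So every left
invariant weight vanishes on $\delta_0$, and none is faithful.

(2). Mackey's theorem needs no bound on the Radon--Nikodym derivatives, and needs
quasi-invariance on one side only. We have not proved either of these
strengthenings. Boundedness is what makes $U$, $U^{-1}$ and $V^{-1}$ bounded, and
both weights are used in Propositions~\ref{range}, \ref{kappa} and \ref{square}.
We also do not claim that $\varphi_0$ can be chosen between two multiples of
$\varphi$.
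\end{rem}

\end{document}
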